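\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,enumitem}

\newcommand{\ba}{\backslash}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A polynomial grid theorem]
{A polynomial grid theorem for binary matroids with no
$M(K_t)$- or $M^*(K_t)$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $t$ be a positive integer. We prove that there is a constant $c$
such that, for all $g\ge 2$, every binary matroid of branch-width
greater than $g^c$ has a minor isomorphic to $M(K_t)$, to $M^*(K_t)$,
or to the cycle matroid of the $g\times g$ grid.
\end{abstract}

\maketitle

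\section{Introduction}

Exact descriptions of the graphs with no $H$-minor are available only
for small or very special graphs $H$. When $H$ is planar, the Grid
Theorem of Robertson and Seymour~\cite{RS86} takes their place: graphs
with no $H$-minor have bounded branch-width. The size of the bound has
received a great deal of attention. Robertson, Seymour and
Thomas~\cite{RST94} made it exponential, and Chekuri and
Chuzhoy~\cite{CC16} made it polynomial (see \cite{CT21,Haj26} for
smaller exponents). Earlier, Demaine and Hajiaghayi~\cite{DH08} had
used the Graph Minors Structure Theorem to obtain a linear bound for
graphs that omit a fixed clique.

For binary matroids there is a similar division between exact and
general results. Mayhew, Royle and Whittle~\cite{MRW10,MRW} described
$12$ of the $15$ classes that arise by excluding Kuratowski graphs and
their duals. The other three come from excluding $M(K_5)$, $M^*(K_5)$,
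or both. As a step towards these, Mayhew and Royle~\cite{MR12} excluded
the planar graph $K_5\ba e$, and found that only $42$ internally
$4$-connected binary matroids survive. For an arbitrary planar graph
$H$, Geelen, Gerards and Whittle~\cite{GGW07} proved that the matroids
over a fixed finite field with no $M(H)$-minor have bounded
branch-width. Their bound is very far from polynomial. A polynomial
bound for regular matroids can be obtained from the one for graphs
through Seymour's decomposition theorem~\cite{Sey80}, but that route
is open only for classes whose structure is already understood.

In this article we prove a polynomial bound for every minor-closed
class of binary matroids that omits some graphic matroid and some
cographic matroid. No structure theorem is used.

Recall that $\lambda_M(X)=r(X)+r(E(M)-X)-r(M)$. The
\emph{branch-width} of $M$ is the least $k$ such that $E(M)$ can be
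identified with the leaves of a cubic tree so that
$\lambda_M(X)<k$ for every set $X$ displayed by an edge. A
\emph{$g$-grid} is a matroid isomorphic to the cycle matroid of the
$g\times g$ grid graph.

\begin{theorem}\label{main}
For every positive integer $t$ there is a constant $c$ with the
following property. If $g\ge2$, and $M$ is a binary matroid with no
$M(K_t)$-minor, no $M^*(K_t)$-minor, and no $g$-grid minor, then $M$
has branch-width at most $g^c$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathcal N$ be a minor-closed class of binary matroids that
contains neither all graphic matroids nor all cographic matroids.
There is a constant $c'$ such that, for every planar graph $H$ with
$h\ge2$ edges, each member of $\mathcal N$ with no $M(H)$-minor has
branch-width at most $h^{c'}$.
\end{corollary}

\begin{proof}
For some $t$, the class contains neither $M(K_t)$ nor $M^*(K_t)$. By
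\cite{RST94}, $M(H)$ is a minor of a $g$-grid with $g=O(h)$. Now apply
Theorem~\ref{main}.
\end{proof}

The theorem has clear limits. The exponent depends on $t$ and is very
large, and both exclusions are needed in our proof. We do not decide
whether a polynomial bound holds for all binary matroids, and we do
not describe the binary matroids with no $M(K_5)$-minor. We expect that
the structure theory announced by Geelen, Gerards and
Whittle~\cite{GGW14} would give a linear bound in
Theorem~\ref{main}, but to our knowledge its proof has not appeared.

Our overall plan is the one used for graphs in \cite{RST94} and by
Diestel, Jensen, Gorbunov and Thomassen~\cite{DJGT99}. We find a
bounded number of highly linked sets and join them, one pair at a time,
using linkings of rapidly decreasing sizes. If every attempt to join
one pair damages the linking of another, then there is a grid.
Otherwise all pairs can be joined, and there is a clique or its dual.
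The main new tool is Lemma~\ref{cheap}, which establishes the first
alternative with polynomial bounds. Its proof occupies
Sections~\ref{words} and~\ref{cycles}. The highly linked sets are found
in Section~\ref{tangles}, and they are joined in Section~\ref{ears}.

\section{Counting columns}\label{columns}

We follow Oxley~\cite{Oxl11} for terminology, and all matroids are
binary. Fix $t$, and let $\cM$ be the class of binary matroids with no
$M(K_t)$- or $M^*(K_t)$-minor. It is closed under minors and duality.
The word \emph{bounded}, and the symbols $O$ and $\Omega$, always refer
to constants that depend only on $t$.

Geelen and Whittle~\cite{GW03} proved that simple binary matroids with
no $M(K_t)$-minor have size linear in their rank. So there is an
integer $d\ge2$ such that, for $m\ge 1$,
\begin{equation}\label{dens}
\parbox{0.8\textwidth}{a matrix representing a member of $\cM$ of rank
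at most $m$ has fewer than $dm$ distinct non-zero columns.}
\end{equation}

A \emph{cycle} is a disjoint union of circuits. The cycles contained in
a set $X$ form a vector space of dimension $\nul(X)=|X|-r(X)$. Call two
elements of $X$ equivalent if they lie in the same cycles of $M|X$, and
call the equivalence classes the \emph{strands} of $X$. Strands
correspond to the distinct columns of a representation of $(M|X)^*$.
Hence, if $M\in\cM$ and $X$ is dependent, then $X$ has at most
$d\nul(X)$ strands.

A representation is \emph{standard} if it has the form $[I|F]$, up to
the order of the columns. For example, the fundamental circuits of $M$
with respect to a basis are the rows of a standard representation of
$M^*$. Applying \eqref{dens} to $[I|F]$ and to $[F^T|I]$, and noting
that a column of $I$ singles out only one row, we obtain the following.

\begin{lemma}\label{shatter}
In a standard representation of a member of $\cM$, the submatrix formed
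by $m\ge1$ rows has at most $dm$ distinct columns, and the submatrix
formed by $m\ge 1$ columns has at most $2dm$ distinct rows. \qed
\end{lemma}

We will use the following form of Haussler's packing lemma (see also
\cite[Section~5.3]{Mat99}). The idea of applying it to fundamental
circuits is due to Davies, Hatzel, Knauer, McCarty and
Ueckerdt~\cite{DHKMU}.

\begin{theorem}[Haussler \cite{Hau95}]\label{haussler}
For every $a$ there is a constant $K$ with the following property. Let
$\mathcal F$ be a family of at least two subsets of a $p$-element set,
having at most $am$ distinct intersections with each set of $m\ge1$
points. If any two members of $\mathcal F$ differ in at least
$\delta$ points, then $|\mathcal F|\le Kp/\delta$.
\end{theorem}

\begin{lemma}\label{disjoint}
There is a bounded integer $\ell$ with the following property. Let $X$
be the union of $n\ge2$ fundamental circuits of $M\in\cM$ with respect
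to one basis. Then $\nul(X)=n$, and there are at least $n/(2\ell^2)$
pairwise disjoint cycles, each of which is the sum of two of these
circuits, and is a union of at most $\ell$ strands of $X$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $K$ be given by Theorem~\ref{haussler}
with $a=2d$, and let $\ell>2dK$. Suppose that we have found fewer than
$n/(2\ell^2)$ of the cycles. Represent each strand that they use by
$\ell+1$ points, and every other strand by one point. This gives at
most $dn+n\le 2dn$ points, and we regard the $n$ circuits as sets of
points. By Lemma~\ref{shatter} and Theorem~\ref{haussler}, two of them
differ in at most $\ell$ points. Their sum avoids the strands already
used, so it can be added to the collection.
\end{proof}

The next lemma supplies the contradiction at the end of our proof. We
write $[T]$ for $\{1,\ldots,T\}$.

\begin{lemma}\label{ramsey}
There is a bounded integer $T_0$ such that no standard representation
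of a member of $\cM$ has the following configuration. There are
distinct rows labelled $P_1,\ldots,P_{T_0}$, $Q_1,\ldots,Q_{T_0}$, and
$e$ for $e\in[T_0]^2$. For each $e=(i,j)$ there are columns
$a_e,a'_e,b_e,b'_e$ such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item among the rows $P_k$ and $Q_l$, the columns $a_e$ and $a'_e$ are
non-zero exactly in $P_i$, and $b_e$ and $b'_e$ are non-zero exactly in
$Q_j$;
\item $a_e+a'_e$ and $b_e+b'_e$ are $1$ in row $e$, and are $0$ in
every other row $(k,l)$ with $k\le i$ and $l\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=10d^2$, and suppose that the configuration exists. If $T_0$ is
large enough, then the Product Ramsey Theorem~\cite[Section~5.1]{GRS90}
allows us to pass to a subconfiguration indexed by $[T]^2$ in which the
entries of $a_e,a'_e,b_e,b'_e$ in row $(k,l)$ depend only on
\[
(\sigma,\tau)=(\sgn(k-i),\sgn(l-j)),\qquad\text{where } e=(i,j).
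\]
Call these four functions $\alpha,\alpha',\beta,\beta'$. By
contracting, we discard all rows outside the subconfiguration. Note
that if $\phi$ is a non-constant function on $\{-,0,+\}$, then the $T$
sequences $(\phi(\sgn(l-j)))_{l\in[T]}$, for $j\in[T]$, are distinct.

Suppose that $\alpha(+,\cdot)$ is not constant. Then the $T(T-1)$
columns $a_{(i,j)}$ with $i<T$ are distinct on the $2T$ rows $P_k$ and
$(T,l)$, contrary to Lemma~\ref{shatter}. By symmetric arguments,
$\alpha$ and $\alpha'$ do not depend on $\tau$ when $\sigma\ne0$, and
$\beta$ and $\beta'$ do not depend on $\sigma$ when $\tau\ne0$.

If $\alpha$ is not constant away from $(0,0)$, then it follows that
$\alpha(\cdot,\tau)$ is non-constant for some $\tau\ne0$. So, for a
suitable $j_0\in\{1,T\}$, the entries of a row $(k,l)$ with $l\ne j_0$
in the $T$ columns $a_{(i,j_0)}$ determine $k$. The same holds for
$\alpha'$. Similarly, if $\beta$ or $\beta'$ is not constant away from
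$(0,0)$, then some $T$ columns determine $l$, for all but one value of
$k$. These two things cannot both happen, since $2T$ columns cannot
distinguish $(T-1)^2$ rows. By symmetry, we may therefore assume that
$\alpha$ and $\alpha'$ are constant away from $(0,0)$. By (ii) they
take the same value $\gamma$ there, and we may assume that
$\alpha(0,0)=\gamma+1$.

Contract all the columns $a_e$. The quotient space is spanned by the
unit vectors of the rows $P_k$ and $Q_l$ together with the indicator
vector of $[T]^2$, so it has dimension at most $2T+1$. The coordinates
$Q_l$ are well defined on the quotient. As $T$ is even, so is the sum
$\phi_k$ of the coordinates $P_k,(k,1),\ldots,(k,T)$. For $e=(i,j)$ we
have
\[
\phi_k(b_e+b'_e)=(\beta+\beta')(\sgn(k-i),0)+c_j,
\]
where $c_j$ depends only on $j$. By (ii), $i$ is the least $k$ for
which this differs from $c_j$. Thus, for fixed $j$, the sums
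$b_e+b'_e$ have $T$ distinct images, and the columns $b_e,b'_e$ have at
least $\sqrt T$ distinct images. The coordinates $Q_l$ distinguish
different values of $j$. Hence $T^{3/2}\le d(2T+1)$ by \eqref{dens},
which is false.
\end{proof}

\section{Cutting words}\label{words}

Fix an integer $g\ge2$. In this section we study matroids that are
read from left to right through a state space of small dimension, as
in a trellis for a linear code (see~\cite{Kas08}).

\subsection{Words and their matroids}

Let $G$ be a vector space of dimension $w\ge1$ over $\mathrm{GF}(2)$.
A \emph{word of width $w$} is a sequence $\omega=(x_1,\ldots,x_n)$ in
which each term is either a \emph{vector} (an element of $G$) or a
\emph{covector} (an element of $G^*$). Let $U$ and $V$ be the sets of
positions of the vectors and the covectors. Given $y\in G$ and
$Z\subseteq[n]$, the \emph{state} before position $j$ is
\[
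y+\sum_{i\in Z\cap U,\ i<j}x_i .
\]
The \emph{initial} state is $y$, and the \emph{final} state is the one
with $j=n+1$. The pair $(y,Z)$ is a \emph{run} if each $j\in V$ belongs
to $Z$ exactly when $x_j$ takes the value $1$ on the state before $j$.

We define three matroids on $[n]$. The cycles of $M_2(\omega)$ are the
sets $Z$ that occur in runs. The cycles of $M_1(\omega)$ come from the
runs with initial state zero, and those of $M_0(\omega)$ come from the
runs whose initial and final states are both zero. In each matroid,
omitting a vector from the word is a deletion, and omitting a covector
is a contraction. We say that $\omega$ is \emph{tame} if all three
matroids are in $\cM$ and have no $g$-grid minor.

Let $\omega^*$ be the same sequence with the roles of $G$ and $G^*$
exchanged. A set $Z$ is orthogonal to all cycles of $M_2(\omega)$ if
and only if $\sum_{j\in Z\cap V}x_j=0$, and each $i\in U$ lies in $Z$
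exactly when $\sum_{j\in Z\cap V,\,j>i}x_j(x_i)=1$. Therefore
$M_2(\omega)^*=M_0(\omega^*)$. So any consequence of
$M_0(\omega)\in\cM$ also holds for tame words with vectors and
covectors exchanged.

A \emph{type} is a vector or covector that occurs in $\omega$. The
vectors of $\omega$ represent $M_0(\omega)/V$, so a tame word has at
most $2dw$ types. The \emph{pattern} of a set of types is the bipartite
graph on that set in which $u$ and $v$ are adjacent when $v(u)=1$. The
pattern of an interval of positions is the pattern of the types
occurring in it. Let
\[
q=(2d+2)^2 .
\]
A set of types is \emph{recurrent} if there are $q$ disjoint intervals
of $\omega$, each containing all of those types.

\subsection{Recurrent patterns}

For a path $P$ in a pattern, $\spn P$ denotes the span of the vectors
of $P$.

\begin{lemma}\label{variety}
Let $\Pi$ be the pattern of a recurrent set in a tame word. Then $\Pi$
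has bounded maximum degree. If $P$ is an induced path of $\Pi$, then
the vectors of $\Pi$ with a neighbour in $P$ have bounded rank modulo
$\spn P$.
\end{lemma}

\begin{proof}
First let $P=u_0v_1u_1\cdots v_mu_m$, where $m\ge1$ and the $u_i$ are
vectors. Suppose that $y_1,\ldots,y_k$ have neighbours in $P$ and are
independent modulo $\spn P$, where $k=2d+2$. Let
$\pi=(v_1,\ldots,v_m)$, and let $R$ be the matroid on
$\{u_0,\ldots,u_m,y_1,\ldots,y_k\}$ represented by the images under
$\pi$. The $u_i$ form a spanning circuit of $R$, and $R$ has no loops.
Thus, for $a<b$, the restriction of $R$ to
$\{u_0,\ldots,u_m,y_a,y_b\}$ is connected, and has a circuit $C_{ab}$
containing $y_a$ and $y_b$. Let $s_{ab}\in G$ be the sum of the vectors
in $C_{ab}$. These sums are distinct, since $s_{ab}\equiv y_a+y_b$
modulo $\spn P$. They span a space of dimension at most $k+1$, the
nullity of $R$.

Take $2\binom k2\le q$ disjoint intervals that contain all types of
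$\Pi$, and assign two consecutive intervals to each circuit $C_{ab}$.
From the first, keep a \emph{block} consisting of one occurrence of
each vector in $C_{ab}$. From the second, keep one occurrence of each
of $v_1,\ldots,v_m$. Form $M_0$ of this subword, and delete the
covector positions from the matroid. In a cycle of the result, the
state after each block is in the kernel of $\pi$. Hence the cycles are
exactly the unions of blocks whose vectors $s_{ab}$ sum to zero.
Contracting all but one element of each block gives a minor of
$M_0(\omega)$ represented by the vectors $s_{ab}$. As
$\binom k2>d(k+1)$, this contradicts~\eqref{dens}.

Taking $m=1$, we see that the neighbours of a covector have bounded
rank, so their number is bounded. By duality, all degrees are bounded.
The claim for a general path now follows by removing any covectors at
its ends.
\end{proof}

Two vertices are \emph{twins} if they have the same non-empty
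neighbourhood.

\begin{lemma}\label{nearpath}
Let $\Pi$ be as in Lemma~{\rm\ref{variety}}, and assume that it has no
twins. For each induced path $P$ of $\Pi$, there are only boundedly
many:
\begin{enumerate}[label={\rm(\roman*)}]
\item vertices at distance exactly two from $P$;
\item edges whose ends are off $P$ and each have exactly one neighbour
in $P$;
\item vertices off $P$ with at least two neighbours in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=p_1\cdots p_m$. By Lemma~\ref{variety}, a bounded set $Y$ of
vectors of $\Pi$ spans, modulo $\spn P$, all vectors with a neighbour in
$P$. A covector at distance two from $P$ vanishes on $\spn P$ but not
on all these vectors, so it has a neighbour in $Y$. As degrees are
bounded, (i) follows from this and its dual.

To each edge in (ii), assign the interval $[i,j]$, where $p_i$ and
$p_j$ are the neighbours of its ends and $i<j$. If $h\in[i,j]$, then
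the end adjacent to $p_j$ is either adjacent to $p_h$ or at distance
two from $p_1\cdots p_h$. So, by (i), each $h$ is in boundedly many of
the intervals. If there are $k_0$ edges in (ii), we can therefore choose
$k=\Omega(k_0)$ of them, $x_1y_1,\ldots,x_ky_k$, that form an induced
matching and have intervals satisfying $i_1<j_1<i_2<\cdots<j_k$. After
possibly reversing $P$, we can also require that $x_s$ is a vector
adjacent to $p_{i_s}$ for each $s$.

Suppose that $\sum_{s\in J}x_s=\sum_{u\in K}u$, where $K$ is a set of
vectors of $P$ and $|J|\ge2$. Applying $y_s$ shows that $p_{j_s}\in K$
for all $s\in J$. Applying the covectors of $P$ shows that membership
of $K$ changes along $P$ exactly at the vertices $p_{i_s}$ with
$s\in J$. For consecutive $s<s'$ in $J$, it therefore changes exactly
once between $p_{j_s}$ and $p_{j_{s'}}$, a contradiction. So
$x_1,\ldots,x_k$ have rank at least $k-1$ modulo $\spn P$, and (ii)
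follows from Lemma~\ref{variety}.

For (iii) it suffices, by duality, to count vectors. Assign to each
such vector $x$ the interval $[i,j]$, where $p_i$ and $p_j$ are its
first and last neighbours in $P$. If $h\in[i,j]$, then either
$j\le h+1$, or $p_j$ is at distance two from $p_1\cdots p_h$. Again
each $h$ is in boundedly many intervals, so it suffices to bound
families whose intervals are disjoint.

Consider such a family with $j\ge i+4$ throughout. Replacing each
subpath $p_{i+1}\cdots p_{j-1}$ by the corresponding $x$ gives an
induced path $P'$. Each $p_{i+1}$ has exactly one neighbour in $P'$,
and each $p_{i+2}$ has at most one. So the family is bounded, by (i)
and (ii) applied to $P'$.

Finally, consider a family with $j=i+2$ throughout. The vectors
$\delta_x=x+p_{i+1}$ are annihilated by all covectors of $P$, and at
most one non-zero vector of $\spn P$ has this property. By
Lemma~\ref{variety}, boundedly many of the $\delta_x$ span the rest.
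Hence only boundedly many covectors of $\Pi$ are non-zero on some
$\delta_x$, and each is non-zero on boundedly many. But $x$ and
$p_{i+1}$ are not twins, so each $\delta_x$ has such a covector. This
proves (iii).
\end{proof}

We will twice use a construction of Gy\'arf\'as~\cite{Gya87}. Let $K_0$
be a connected graph, and let $p_1$ be one of its vertices. Write
$N[\cdot]$ for closed neighbourhoods. Given $p_i$ and $K_{i-1}$, choose
a component $K_i$ of $K_{i-1}-N[p_i]$, if there is one. Since $K_{i-1}$
is connected and meets $N[p_i]$, some neighbour $p_{i+1}$ of $p_i$ in
$K_{i-1}$ has a neighbour in $K_i$. However the components are chosen,
$p_1p_2\cdots$ is an induced path.

\begin{lemma}\label{paths}
Let $\Pi$ be as in Lemma~{\rm\ref{nearpath}}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Each vertex is an end of boundedly many induced $2g$-vertex
paths.
\item A connected induced subgraph with no induced $2g$-vertex path has
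$O(g)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta\ge2$ be the bound on degrees. For an induced path
$P=p_1\cdots p_{2g}$, call $h$ a \emph{fork} if another induced
$2g$-vertex path begins $p_1\cdots p_hx$ with $x\ne p_{h+1}$. If
$h\le 2g-2$, then this path continues to a vertex $y$. One of $x$, $y$,
and $xy$ is counted in Lemma~\ref{nearpath}. Thus $p_h$ is within
distance two of a bounded set, and $P$ has at most $b$ forks, for some
bounded $b$. Hence at most $\Delta^b$ of the paths start at $p_1$. This
proves~(i).

For (ii), apply the construction of Gy\'arf\'as to the subgraph, always
choosing a largest component. It stops after fewer than $2g$ steps,
with a path $P$. At step $i$ there are at most $\Delta^2$ components. A
component that is not chosen is disjoint from $P$, and has no neighbour
in $P$ other than possibly $p_{i+1}$. If it has more than $\Delta$
vertices, then it contains a vertex at distance two from $P$. So, apart
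from boundedly many steps, $|K_{i-1}|\le|K_i|+O(1)$. At every step,
$|K_{i-1}|\le\Delta^2|K_i|+O(1)$. Therefore $|K_0|=O(g)$.
\end{proof}

\subsection{Cutting a word into intervals}

We use the familiar fact that if a family of intervals has no $k$
disjoint members, then fewer than $k$ points meet all of its members.

\begin{lemma}\label{cut}
A tame word of width $w$ can be partitioned into $O(gw^{q+1})$
intervals so that every component of the pattern of each interval has
$O(g)$ vertices.
\end{lemma}

\begin{proof}
Let $\tau\le2dw$ be the number of types. We claim that among any
$(\tau+1)^k$ disjoint non-empty intervals there is one whose types all
occur in each of $k+1$ disjoint intervals, lying in the convex hull of
the family. This is trivial for $k=0$. Otherwise, divide the family
into $\tau+1$ consecutive groups of equal size. Some group other than
the first contains no type that is absent from all earlier groups.
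Apply induction to that group, and take the convex hull of the earlier
groups as one further interval.

Consequently there are no $(\tau+1)^q$ disjoint intervals whose sets of
types fail to be recurrent. We may therefore cut out $O(w^q)$ single
positions so that each of the $O(w^q)$ remaining intervals has a
recurrent set of types.

Let $I$ be one of these intervals, and let $\Pi$ be obtained from its
pattern by keeping one vertex from each class of twins. Then $\Pi$ has
no twins, and the classes have bounded size by Lemma~\ref{variety}. Let
$P$ be an induced $2g$-vertex path of $\Pi$. Say that a subinterval of
$I$ \emph{covers} $P$ if it contains a type from the class of each
vertex of $P$.

Suppose that $2g$ disjoint subintervals cover $P$. Choose a subpath
$v_1u_1v_2\cdots u_{g-1}v_g$ of $P$ in which the $v_a$ are covectors.
For $k\in[g]$, keep representatives of $u_1,\ldots,u_{g-1}$ from
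subinterval $2k-1$, and of $v_1,\ldots,v_g$ from subinterval $2k$. Form
$M_1$ of this subword, and delete the last $g$ positions from the
matroid. Regard the $k$th copy of $u_a$ as an edge from $(a,k)$ to
$(a+1,k)$, and the $k$th copy of $v_a$ as an edge from $(a,k)$ to
$(a,k+1)$. The conditions defining a run now say precisely that every
vertex of the $g\times g$ grid has even degree. So we have a $g$-grid
minor, contrary to tameness.

Hence fewer than $2g$ positions meet every subinterval that covers $P$.
By Lemma~\ref{paths}(i) there are $O(w)$ choices for $P$. We can thus
cut out $O(gw)$ single positions from $I$ so that no remaining interval
covers any such path. Lemma~\ref{paths}(ii) completes the proof.
\end{proof}

\section{Contracting cycles}\label{cycles}

For disjoint sets $A,B\subseteq E(M)$, let $\kappa_M(A,B)$ be the
minimum of $\lambda_M(S)$ over all $S$ with
$A\subseteq S\subseteq E(M)-B$. Removing an element outside $A\cup B$
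reduces this number by zero or one. Tutte's Linking Theorem
(see~\cite[Section~8.5]{Oxl11}) says that $M$ has a minor $N$ on
$A\cup B$ with $\lambda_N(A)=\kappa_M(A,B)$.

The next lemma says that, in the absence of a grid, the contraction of
a typical cycle does little damage to a linking. The ordering of
elements in its proof is a device from~\cite{GGW07}.

\begin{lemma}\label{cheap}
Let $M\in\cM$ have no $g$-grid minor, and let $\kappa_M(A,B)\ge w\ge1$.
Let $Z_1,\ldots,Z_h$ be pairwise disjoint cycles of $M/(A\cup B)$ whose
union has nullity at most $\nu$ in that matroid. Then
\[
\sum_{j=1}^h\max\{0,\,w-\kappa_{M/Z_j}(A,B)\}
=O\bigl(g\nu+g^2w^{q+3}\bigr).
\]
\end{lemma}

\begin{proof}
Let $X=Z_1\cup\cdots\cup Z_h$. Repeatedly contract an element of $X$,
or delete an element outside $X\cup A\cup B$, for as long as this can
be done while keeping $\kappa(A,B)\ge w$. Let $N$ be the resulting
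matroid, with ground set $E$. Put $U=X\cap E$ and
$V=E-(U\cup A\cup B)$. Then $N/(Z_j\cap U)$ is a minor of $M/Z_j$. If
$U\cup V$ is empty, then the sum is zero. So we assume otherwise, and
then $\kappa_N(A,B)=w$.

By submodularity, the family $\mathcal L$ of sets $S$ with
$A\subseteq S\subseteq E-B$ and $\lambda_N(S)=w$ is closed under unions
and intersections. For each $e\in U\cup V$, one way of removing $e$
reduces $\kappa$, so there is a set $S$ not containing $e$ such that
$S,S\cup e\in\mathcal L$. It follows that a maximal chain in
$\mathcal L$ runs from $A$ to $E-B$ in single steps. Write it as
$L_i=A\cup\{e_1,\ldots,e_i\}$ for $0\le i\le n$.

Fix a representation of $N$, and write $\spn{\cdot}$ for spans. Since
$\lambda_N(L_{i-1})=\lambda_N(L_i)$, the element $e_i$ is in both or
neither of $\spn{L_{i-1}}$ and $\spn{E-L_i}$. It is not a loop or a
coloop. So in the first case contracting $e_i$ reduces $\kappa$, and in
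the second case deleting it does. By Tutte's Linking Theorem, the two
operations cannot both reduce $\kappa$. Hence the first case holds for
$e_i\in U$, and the second for $e_i\in V$.

Let $G_i=\spn{L_i}\cap\spn{E-L_i}$, a space of dimension $w$. If
$e_i\in U$, then $e_i\in G_{i-1}=G_i$, and we put $x_i=e_i$. If
$e_i\in V$, then for each $y\in G_{i-1}$ there is a unique scalar
$x_i(y)$ such that $y+x_i(y)e_i\in G_i$. The map
$y\mapsto y+x_i(y)e_i$ is linear and injective. We use these maps to
identify all the $G_i$ with one space $G$. This makes
$\omega=(x_1,\ldots,x_n)$ a word of width $w$.

For a cycle $Z$ of $N$, the sum of $Z\cap L_i$ lies in $G_i$, and these
sums are the states of a run. Conversely, $G_0\subseteq\spn A$ and
$G_n\subseteq\spn B$, so each run extends to a cycle of $N$. The
extension can avoid $A$ if the initial state is zero, and can avoid $B$
if the final state is zero. Thus
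\[
M_0(\omega)=N\ba(A\cup B),\quad M_1(\omega)=N\ba A/B,\quad
M_2(\omega)=N/(A\cup B),
\]
and $\omega$ is tame.

A run that avoids $U$ has constant state, so $G_0\cap\spn V=\{0\}$.
Therefore, in the representation of $N/V$, the spans of $A$ and $B$
share a copy of $G$, and each element of $U$ is represented by its
type. If $\tau_j$ is the number of types occurring in $Z_j\cap U$, it
follows that $\kappa_{M/Z_j}(A,B)\ge w-\tau_j$. It remains to bound
$\sum_j\tau_j$.

Partition $\omega$ as in Lemma~\ref{cut}. For each interval $I$ of the
partition, and each component $K$ of its pattern, form a \emph{piece}
$Y$ consisting of the elements of $U$ in $I$ whose types are in $K$.
There are $O(gw^{q+2})$ pieces, and each has $O(g)$ types. Let $h_Y$ be
the number of cycles $Z_j$ that meet $Y$. We claim that
\begin{equation}\label{piece}
h_Y\le\nul_N(Y)+2w.
\end{equation}

Each $Z_j\cap U$ is a cycle of $M_2(\omega)$. Choose a run for it, and
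let $y_j$ be the state just before $I$. Consider a set $J$ of indices
of cycles meeting $Y$ such that
\[
\sum_{j\in J}y_j=0\qquad\text{and}\qquad
\sum_{j\in J}\ \sum_{e_i\in Z_j\cap Y}x_i=0 .
\]
These sets $J$ form a space of dimension at least $h_Y-2w$. Let
$Z=\bigcup_{j\in J}(Z_j\cap Y)$, and start from the state zero. The
states before and after $I$ are zero. A covector in $I$ whose type is
not in $K$ vanishes on all vectors of $Y$, and hence on the current
state. A covector in $I$ whose type is in $K$ vanishes on the vectors
of $I$ outside $Y$. So its value on the current state is the sum of its
values in the chosen runs for $j\in J$. These values are all zero,
because the runs avoid $V$. Thus $Z$ is a cycle of $M_0(\omega)$.
Different sets $J$ give different sets $Z$, which proves~\eqref{piece}.

The pieces are disjoint, so their nullities sum to at most
$\nul_N(U)\le\nu$. Hence
\[
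\sum_j\tau_j\le O(g)\sum_Yh_Y=O\bigl(g(\nu+gw^{q+3})\bigr).\qedhere
\]
\end{proof}

\section{Applying a tangle}\label{tangles}

Let $M$ have ground set $E$ and branch-width greater than an integer
$\theta\ge2$. By the results of Geelen, Gerards, Robertson and
Whittle~\cite{GGRW06}, there is a \emph{tangle}: a collection of
\emph{small} sets, each with $\lambda<\theta$, such that one of $S$ and
$E-S$ is small whenever $\lambda(S)<\theta$, no three small sets cover
$E$, and no set $E-e$ is small. Let $\rho(X)$ be the minimum of
$\lambda(S)$ over small sets $S\supseteq X$, or $\theta$ if there is no
such set. It is also shown in~\cite{GGRW06} that $\rho$ is the rank
function of a matroid on $E$. The same tangle serves for $M^*$, and the
definition gives
\begin{equation}\label{linked}
\kappa_M(A,B)\ge\min\{\rho(A),\rho(B)\}.
\end{equation}

\begin{lemma}\label{hubs}
Let $M\in\cM$, let $n,s\ge2$ be integers, and let
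$\theta\ge1000dn^2s^2$. Then $M$ or $M^*$ has $n$ fundamental circuits,
with respect to one basis, such that the sum $Z$ of any two of them
satisfies $\rho(Z)\ge s$.
\end{lemma}

\begin{proof}
Suppose not. Let $[I|F]$ represent $M$, with the rows of $F$ labelled
by a basis $B$ and the columns by $E-B$. Let $\Gamma$ be the bipartite
graph defined by $F$. Recall that $\lambda(S)$ is the rank of the
adjacency matrix of $\Gamma$ between $S$ and $E-S$.

Take a maximal family of fundamental circuits whose pairwise sums have
$\rho\ge s$. This gives fewer than $n$ \emph{representative} columns
such that each column differs from a chosen representative on a set
with $\rho<s$. Dually, there are fewer than $n$ representative rows.
Put two rows in the same \emph{block} if they have the same
representative and agree on all representative columns. Divide the
columns into blocks in the same way. By Lemma~\ref{shatter} there are
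at most $4dn^2$ blocks. Let $S_0$ be the union of the blocks with
$\rho<2s$, so that $\rho(S_0)\le8dn^2s$.

Consider a row block and a column block outside $S_0$. The
representative of the rows takes a constant value $\epsilon_1$ on the
column block, and the representative of the columns takes a constant
value $\epsilon_2$ on the row block. Choose $2s$ elements from each
block that are independent with respect to $\rho$. In the resulting
square submatrix, more than half of each row equals $\epsilon_1$, and
more than half of each column equals $\epsilon_2$. So
$\epsilon_1=\epsilon_2$.

Now add to each row of $F$ its representative, and remove the rows and
columns in $S_0$. Call the resulting matrix $F'$, and its graph
$\Gamma'$. We have just shown that $F'$ can equally be obtained by
adding to each column its representative. Hence every neighbourhood in
$\Gamma'$ has $\rho<s$. Moreover, $F'$ differs from the corresponding
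submatrix of $F$ by a matrix of rank less than $n$. So the adjacency
matrices of $\Gamma'$ and $\Gamma-S_0$ differ by a matrix of rank less
than $2n$.

Call a set $K$ \emph{big} if $\rho(E-K)<\theta/2$. Any two big sets
meet, since $\rho(E)=\theta$. We claim that $\Gamma'-S$ has a big
component whenever $S\supseteq S_0$ and $\rho(S)<\theta/4$. By
enlarging $S$, we may assume that it is small and
$\lambda(S)<\theta/4$. Then every union of components of $\Gamma'-S$
has $\lambda<\theta/4+2n<\theta/2$. If all components were small, then
adding them to $S$ one at a time would show that $E$ is small. So some
component has a small complement, and the claim follows.

Apply the construction of Gy\'arf\'as in the big component of
$\Gamma'$, taking $K_i$ to be the big component of
$\Gamma'-N[\{p_1,\ldots,p_i\}]$ for as long as one exists. We obtain an
induced path $P$ of $\Gamma'$ with $\rho(S_0\cup N[P])\ge\theta/4$.
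Suppose that $S\supseteq P$ is small and $\lambda(S)=\rho(P)$. The
adjacency matrix of $\Gamma'$ between $P$ and the vertices outside $S$
has rank at most $\rho(P)+2n$. So $N[P]-S$ is covered by the
neighbourhoods of that many vertices, and
\[
\theta/4\le 8dn^2s+\rho(P)+s(\rho(P)+2n).
\]
It follows that $\rho(P)\ge100dn^2s$, and this also holds if no small
set contains $P$. By duality, we may assume that the columns in $P$
have $\rho\ge50dn^2s$.

Choose $2n$ disjoint subpaths of $P$, each beginning and ending with a
column, so that the set of columns in each has $\rho\ge3dns$. Call
these sets of columns $D_1,\ldots,D_{2n}$, let $D$ be their union, and
let $R$ be the set of rows in the subpaths. Put $X=D\cup(B-R)$. The
cycles contained in $X$ correspond to the vectors in the kernel of
$F[R,D]$. The kernel of $F'[R,D]$ is spanned by $D_1,\ldots,D_{2n}$.
Hence $\nul(X)\le3n$, and there is a space $\cZ$ of cycles in $X$, of
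dimension at least $n$, whose non-zero members each contain some $D_i$.

There are at most $3dn$ strands of $X$, so each non-zero member of
$\cZ$ contains a strand with $\rho\ge s$. The strands with $\rho\ge s$
therefore have rank at least $n$ in $(M|X)^*$. Choose $n$ elements from
these strands that are independent in $(M|X)^*$. Choose a basis of $X$
avoiding them, and extend it to a basis of $M$. The fundamental circuit
of each chosen element contains the strand of that element, and avoids
the other $n-1$ strands. These circuits have the required property, a
contradiction.
\end{proof}

\section{Adding ears}\label{ears}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
The dual of a $(g+1)$-grid has a $g$-grid minor, and we are free to
increase $c$. So it suffices to prove a polynomial bound when $g$ is
sufficiently large and neither $M$ nor $M^*$ has a $g$-grid minor.

Let $\ell$ and $T_0$ be as in Lemmas~\ref{disjoint} and~\ref{ramsey}.
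Choose a bounded $T$ such that every colouring of $[T]^2$ with $\ell^2$
colours is constant on some product of two $T_0$-element sets. Let
$m=T^2$, and list $[T]^2$ lexicographically as $e_1,\ldots,e_m$. Define
\[
w_m=g^2,\qquad w_{r-1}=w_r^{\,q+4}\quad(1\le r\le m).
\]
Then $w_0$ is a bounded power of $g$. Assume, for a contradiction, that
$M$ has branch-width greater than $1000dw_0^4$.

Apply Lemma~\ref{hubs} with $n=s=w_0$, replacing $M$ by $M^*$ if
necessary, and then apply Lemma~\ref{disjoint}. We obtain $\Omega(w_0)$
pairwise disjoint cycles, which we call \emph{hubs}. They lie in a set
of nullity $w_0$, and each is a union of at most $\ell$ strands of that
set. By \eqref{linked}, any two hubs have $\kappa_M\ge w_0$.

We will select distinct hubs $A_1,\ldots,A_T,B_1,\ldots,B_T$, with
union $X_0$. For a set $X\supseteq X_0$ and a pair $e_r=(i,j)$, put
\[
\mu_r(X)=\min\{w_r,\ \kappa_{M/(X-(A_i\cup B_j))}(A_i,B_j)\}.
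\]
Make the selection uniformly at random. Fix $r$, reveal $A_i$ and
$B_j$, and then reveal and contract the other $2T-2$ selected hubs one
at a time. At each step, the next hub is uniform among $\Omega(w_0)$
disjoint cycles. Their union has nullity at most $w_0$ even after all
revealed hubs are contracted. Apply Lemma~\ref{cheap}, with $w$ equal
to the current value of $\min\{w_r,\kappa(A_i,B_j)\}$. Since
$gw_r^{q+3}\le w_0$, the expected decrease in this value is $O(g)$.
Summing over the boundedly many steps and pairs, we can select the hubs
so that
\[
\mu_r(X_0)\ge w_r-O(g)\quad\text{for all }r\in[m].
\]
Each selected hub is a union of at most $\ell$ strands of $X_0$, so
$\nul(X_0)\le2T\ell$.

An \emph{ear} of a set $X\supseteq X_0$ is a circuit $Y$ of $M/X$. It
extends to a cycle of $M$ in $X\cup Y$, and the extension is unique up
to cycles in $X$. We say that $Y$ \emph{splits} a selected hub if an
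extension meets that hub in a set which is not a union of strands of
$X$. This does not depend on the extension. We construct sets
$X_r=X_{r-1}\cup Y_r$, for $r=1,\ldots,m$, such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item $Y_r$ is an ear of $X_{r-1}$ that splits both $A_i$ and $B_j$,
where $e_r=(i,j)$;
\item $\mu_{r'}(X_r)\ge w_{r'}-O(g)$ for all $r'>r$.
\end{enumerate}

Suppose that $X=X_{r-1}$ has been constructed, and write $A=A_i$ and
$B=B_j$. Each ear increases the nullity by one, so $X$ has boundedly
many strands. By Tutte's Linking Theorem, there is a set $C$ disjoint
from $X$ such that the matroid $N$ obtained from $M|(X\cup C)$ by
contracting everything outside $A\cup B$ has
$\lambda_N(A)\ge w_r-O(g)$.

Let $\cZ$ be the cycle space of $M|(X\cup C)$. The cycles that avoid
$A$ and the cycles that avoid $B$ together span a subspace of
codimension $\lambda_N(A)$ in $\cZ$. Enlarge this subspace by including
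all cycles that meet $A$ in a union of strands of $X$, and all cycles
that meet $B$ in such a union. The dimension increases by a bounded
amount, and the new subspace contains every cycle in $X$. Its image
$\mathcal K$ in the cycle space of $(M/X)|C$ therefore has codimension
at least $w_r-O(g)\ge w_r/2$. A circuit of $(M/X)|C$ outside
$\mathcal K$ is an ear that splits both $A$ and $B$.

Choose $\lceil w_r/2\rceil$ fundamental circuits of $(M/X)|C$, with
respect to one basis, that are linearly independent modulo
$\mathcal K$. By Lemma~\ref{disjoint}, there are $\Omega(w_r)$ pairwise
disjoint cycles outside $\mathcal K$, and their union has nullity at
most $w_r$ in $M/X$. Each contains a circuit outside $\mathcal K$. Thus
we have $\Omega(w_r)$ disjoint ears satisfying (a).

For each later pair $e_{r'}=(k,l)$, apply Lemma~\ref{cheap} to these
ears, in the matroid $M/(X-(A_k\cup B_l))$, with the sets $A_k$ and
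$B_l$ and with $w=\mu_{r'}(X)$. Since $gw_{r'}^{q+3}\le w_r$, the
average of $\mu_{r'}(X)-\mu_{r'}(X\cup Y)$ over the ears $Y$ is $O(g)$.
Summing over $r'$, we find one ear that also satisfies (b). This
completes the construction.

By (a), for each $e=e_r=(i,j)$ there are elements $a_e,a'_e\in A_i$ in
one strand of $X_{r-1}$ such that every extension of $Y_r$ contains
exactly one of them. There are corresponding elements
$b_e,b'_e\in B_j$. Number the strands of $X_0$ within each selected
hub, and colour $e$ by the numbers of the strands containing $a_e$ and
$b_e$. By the choice of $T$, there are $T_0$-element sets
$I,J\subseteq[T]$, and strands $P_i\subseteq A_i$ and
$Q_j\subseteq B_j$ of $X_0$, such that $a_e,a'_e\in P_i$ and
$b_e,b'_e\in Q_j$ whenever $e=(i,j)\in I\times J$.

Choose one element from each of these $2T_0$ strands. As the hubs are
disjoint cycles, $X_0$ has a basis avoiding the chosen elements. Extend
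it to a basis of $X_m$ by adding all but one element of each ear. The
fundamental circuits form the rows of a standard representation of
$(M|X_m)^*\in\cM$. Label the rows of the chosen elements by $P_i$ and
$Q_j$, and label the row arising from $Y_r$ by $e_r$.

The circuits labelled $P_i$ and $Q_j$ lie in $X_0$, and each contains
its own strand and avoids the other $2T_0-1$. So condition~(i) of
Lemma~\ref{ramsey} holds for $I\times J$. The circuit labelled $e_r$ is
an extension of $Y_r$, and the circuits of all earlier ears lie in
$X_{r-1}$. So condition~(ii) holds as well. This contradicts
Lemma~\ref{ramsey}, and the theorem follows.
\end{proof}

\end{document}
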